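\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\M}{\mathcal M}
\newcommand{\Lg}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pinv}{\mathcal P_{inv}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\av}[1]{\langle #1\rangle_t}
\newcommand{\eps}{\varepsilon}

\title{A short route to extinction in the critical case\\ of stochastic population dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Strickler gave a criterion under which a stochastic population with zero growth rate near the extinction set dies out in time average, and they applied it to five models. We give simpler proofs of the criterion and of all five critical-case results. The criterion follows from a second moment bound and stationarity. The models are handled one trajectory at a time, and each reduces to the inequality $\dot J\le e^{o(t)-J}$, which integrates in one line.
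\end{abstract}

\section{Introduction}

The fate of a species or an infection in a random environment is usually decided by how fast it grows when it is rare. Under broad conditions, a positive rate gives persistence \cite{SBA11,B18} and a negative rate gives extinction \cite{FS24}. These theories leave the rate zero undecided.

Building on a study of the chemostat \cite{NNY17}, Nguyen and Strickler \cite{NS20} proposed a general method for this critical case. Their main result, Theorem~\ref{thm:main} below, compares the integrals of a function $H$ against invariant measures on and off the extinction set. They deduce extinction in time average for an SIRS model, a prey-predator model, a patch model, an SIS model and an SEIR model.

Their argument has two layers. The first is the identity $\mu H=0$ for invariant measures $\mu$ off the extinction set, quoted from \cite[Lemma 7.5]{B18}. The known proof, also outlined in the introduction of \cite{FS24}, reduces to ergodic $\mu$ and combines Birkhoff's theorem, recurrence and a strong law for martingales. The second layer is most of the work. In each model one supposes that such a $\mu$ exists and proves a strict inequality between ergodic averages. Depending on the model, this uses polar coordinates, uniqueness and regularity of $\mu$, or a further argument by contradiction.

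We simplify both layers. For the first, convergence in probability is enough, and the four tools just listed drop out of the proof that $\mu H=0$. For the second, we never introduce $\mu$. At criticality the population is at most $e^{o(t)-G_t}$, where $G_t$ is the accumulated loss from density dependence. A small population loses little, so $G_t=o(t)$. For the SEIR model, a linear change of variables makes this argument available and reduces the critical case to a few lines.

Several ingredients are borrowed. The deduction of the criterion from $\mu H=0$ is that of \cite{NS20}. So are the comparisons with a damped linear system and with the predator-free prey. Lemma~\ref{lem:ode} is a standard device in work on persistence in the mean for scalar equations; see \cite{HM86,LW13}. The invariance of limits of occupation measures is classical \cite{SBA11,B18}, and we include a proof. Besides textbook probability and differential equations, we take as known only that the models are well posed and that their thresholds are well defined.

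Section 2 proves the criterion and the pathwise estimate. Section 3 treats the five models. Statement numbers in \cite{NS20} refer to the version of January 2020.

\section{Notations and results}

We write $\av g=\frac1t\int_0^t g_s\,ds$ and $|x|=\sum_i|x_i|$. Inequalities between vectors are coordinatewise.

Let $X$ be a c\`adl\`ag Markov process on a locally compact Polish space $\M$, with semigroup $(P_t)$ and occupation measures $\Pi_t=\frac1t\int_0^t\delta_{X_s}ds$. Let $\Lg$ be its generator on $C_b(\M)$, and let $\mathcal D^2$ be the set of $f$ such that $f$ and $f^2$ lie in the domain of $\Lg$. For $f\in\mathcal D^2$, put $\Gamma f=\Lg f^2-2f\Lg f$. Dynkin's martingale $M^f_t=f(X_t)-f(X_0)-t\,\Pi_t\Lg f$ satisfies
\begin{equation}\label{eq:dynkin}
\EE_x (M^f_t)^2=\int_0^tP_s\Gamma f(x)\,ds .
\end{equation}
Call two continuous functions $(F,h)$ on an open set $O$ a \emph{pair on $O$} if, for each compact $K\subset O$, there is $F_K\in\mathcal D^2$ with $F_K=F$ and $\Lg F_K=h$ on $K$, and if
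\[
c(x):=\sup_{K,\;t\ge0}P_t\Gamma F_K(x)<\infty\qquad\text{for all }x\in O.
\]
The following conditions are contained in \cite[Assumptions 2.1--2.5]{NS20}.

\begin{assumption}\label{hyp}
\begin{enumerate}
\item[(a)] $\M_0$ is a nonempty closed set with $P_t\one_{\M_0}=\one_{\M_0}$ for all $t$. We put $\M_+=\M\setminus\M_0$.
\item[(b)] For $f\in C_b(\M)$, the map $(t,x)\mapsto P_tf(x)$ is continuous.
\item[(c)] From every starting point, $(\Pi_t)$ is almost surely tight.
\item[(d)] There is a pair $(W,LW)$ on $\M$ with $LW\le C-\tilde W$, where $C$ is a constant and $\tilde W\ge0$ is continuous.
\item[(e)] There is a pair $(V,H)$ on $\M_+$ such that $H$ extends continuously to $\M$ and $\tilde W/(1+|H|)$ has compact sublevel sets.
\end{enumerate}
\end{assumption}

Let $\Pinv(N)$ be the set of invariant probability measures carried by $N$, and set
\[
\Lambda^+(H)=-\inf\{\pi H:\ \pi\in\Pinv(\M_0)\text{ ergodic}\}.
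\]

\begin{theorem}[{\cite[Proposition 2.7 and Corollary 2.8]{NS20}}]\label{thm:main}
Let Assumption~\ref{hyp} hold. Suppose that, if $\Pinv(\M_+)$ is nonempty, then $\mu H>\pi H$ for some $\mu\in\Pinv(\M_+)$ and $\pi\in\Pinv(\M_0)$.
\begin{enumerate}
\item[(i)] If $\Pinv(\M_+)$ is nonempty, then $\Lambda^+(H)>0$.
\item[(ii)] If $\Lambda^+(H)\le0$, then $\Pinv(\M_+)$ is empty and, almost surely, every limit point of $\Pi_t$ belongs to $\Pinv(\M_0)$. If moreover $\Pinv(\M_0)=\{\pi\}$, then almost surely $\Pi_tf\to\pi f$ for all $f\in C_b(\M)$.
\end{enumerate}
\end{theorem}

The nonemptiness in (i) is implicit in the statement in \cite{NS20} and explicit in its proof. We apply the next lemma to both pairs.

\begin{lemma}\label{lem:weak}
Let $(F,h)$ be a pair on $O$, where $O=\M$ or $O=\M_+$. If $\mu\in\Pinv(O)$, then $\Pi_th\to0$ in $\PP_\mu$-probability.
\end{lemma}

\begin{proof}
Fix $x\in O$ and $t>0$. Almost surely, the path on $[0,t]$ lies in some compact subset of $O$. For $O=\M$ this holds because the path is c\`adl\`ag. For $O=\M_+$, let $u=\int_0^\infty e^{-s}P_s\varphi\,ds$ with $\varphi=1\wedge d(\cdot,\M_0)$. Then $u$ is continuous and vanishes exactly on $\M_0$. The nonnegative c\`adl\`ag supermartingale $e^{-s}u(X_s)$ is positive at time $t$, so it is bounded away from $0$ on $[0,t]$ \cite[Proposition II.3.4]{RY99}.

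Take compact sets $K_n\subset O$ whose interiors increase to $O$. Then
\[
M_t:=F(X_t)-F(X_0)-t\,\Pi_th
\]
equals $M^{F_{K_n}}_t$ for all large $n$. By \eqref{eq:dynkin} and Fatou's lemma, $\EE_xM_t^2\le c(x)t$. Thus $M_t/t\to0$ in probability under each $\PP_x$, and therefore under $\PP_\mu$. Under $\PP_\mu$ the law of $F(X_t)$ does not depend on $t$, so $(F(X_t)-F(X_0))/t\to0$ in probability as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\nu$ be any invariant probability measure. We have $0\le\Pi_t(\tilde W\wedge n)\le n\wedge(C-\Pi_tLW)$. Taking expectations under $\PP_\nu$ and using Lemma~\ref{lem:weak} gives $\nu(\tilde W\wedge n)\le C$. Since $|H|\le\tilde W$ outside a compact set, $H\in L^1(\nu)$.

Under $\PP_\mu$, the variables $\Pi_tH$ are averages of identically distributed integrable variables, so they are uniformly integrable. They have mean $\mu H$ and tend to $0$ in probability. Hence $\pi H<\mu H=0$. Some ergodic component of $\pi$ then gives $H$ a negative integral, which means that $\Lambda^+(H)>0$.

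(ii) By (i), $\Pinv(\M_+)$ is empty. The rest uses only this fact and (a)--(c). For $f\in C_b(\M)$ and $r>0$, the variables $\eta_s=f(X_{s+r})-P_rf(X_s)$ are bounded, and $\EE_x\eta_s\eta_{s'}=0$ when $|s-s'|\ge r$. So $\EE_x\av\eta^2=O(1/t)$. Therefore $\av\eta\to0$ almost surely along $t=n^2$, and along all $t$ by boundedness. This says that $\Pi_t(f-P_rf)\to0$.

Apply this to rational $r$ and to $f$ in a countable dense subset of $C_0(\M)$. By (b), almost surely every limit point of $\Pi_t$ is invariant. By (a), its restriction to $\M_+$ is invariant too, and so is zero. The last assertion follows from (c).
\end{proof}

When $\Lambda^+(H)=0$, the theorem shows that its own hypothesis is equivalent to $\Pinv(\M_+)=\emptyset$. In a given model the difficulty therefore lies in checking that hypothesis. We now avoid this step. The symbol $e^{o(t)}$ will stand for a locally bounded, possibly random, function $y\ge0$ with $\limsup t^{-1}\log y_t\le0$.

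\begin{lemma}\label{lem:ode}
If $J$ is locally absolutely continuous and $\dot J_t\le e^{o(t)}e^{-J_t}$, then $\limsup J_t/t\le0$.
\end{lemma}

\begin{proof}
We have $\frac d{dt}e^{J_t}\le e^{o(t)}$, so $e^{J_t}\le e^{o(t)}$.
\end{proof}

From now on, $\xi$ is an irreducible Markov chain on a finite set, with stationary law $p$. Let $A_t=A^{\xi_t}$, where the $d\times d$ matrices $A^k$ have nonnegative off-diagonal entries. Let $B$ be a Brownian motion in $\RR^d$ with covariance matrix $\Sigma$, possibly zero. Consider a process $X$ in $\RR_+^d$ and a linear process $\tilde X$, with $\tilde X_0=X_0$ and
\begin{equation}\label{eq:sys}
dX=(A_tX-f_t)\,dt+\Diag(X)\,dB,\qquad
d\tilde X=A_t\tilde X\,dt+\Diag(\tilde X)\,dB .
\end{equation}
The loss $f$, and the rate $g$ below, are progressively measurable and locally bounded.

\begin{proposition}\label{prop:loss}
Suppose that $f_t\ge g_tX_t$, where $0\le g_t\le C|X_t|$. Then $X\le\tilde X$. If $|\tilde X_t|\le e^{o(t)}$, then $\av g\to0$ almost surely.
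\end{proposition}

\begin{proof}
Let $G_t=\int_0^tg_s\,ds$ and $N^i_t=\exp(B^i_t-\Sigma_{ii}t/2)$. By It\^o's formula, $z^i=(\tilde X^i-e^GX^i)/N^i$ solves the ordinary differential equation
\[
\dot z^i=\sum_j(A_t)_{ij}\frac{N^j}{N^i}\,z^j+\frac{e^G(f^i-gX^i)}{N^i},\qquad z_0=0 .
\]
The off-diagonal coefficients and the forcing are nonnegative, so $z\ge0$. Thus $X\le e^{-G}\tilde X$ and $\dot G\le C|\tilde X|e^{-G}$. Apply Lemma~\ref{lem:ode}.
\end{proof}

In two of the models, $g$ is small as soon as one coordinate of $X$ is small. Irreducibility makes up for this.

\begin{corollary}\label{cor:irr}
Suppose that each $A^k$ is irreducible and that $f^i=\ell^iX^i$ with $\ell^i\ge0$. Suppose that $\ell^i$ is bounded when $X^i$ is bounded, and is bounded away from $0$ when $X$ lies in a compact subset of $(0,\infty)^d$. If $|\tilde X_t|\le e^{o(t)}$, then almost surely $\av{|X|\one_{\{|X|\le R\}}}\to0$ for every $R$.
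\end{corollary}

\begin{proof}
Assume $X_0\ne0$. The vector $(X^i/N^i)_i$ solves an irreducible linear system with nonnegative off-diagonal coefficients, so $X_t\in(0,\infty)^d$ for $t>0$. Proposition~\ref{prop:loss} with $g=\min(|X|,\ell^1,\dots,\ell^d)$ shows that $X$ spends a vanishing fraction of time in each compact subset of $(0,\infty)^d$.

Let $\phi$ be $C^2$ and nondecreasing, equal to $\log$ on $(0,R]$ and constant on $[R+1,\infty)$. Put $Q=\sum_{i\ne j}(A_t)_{ij}X^j/X^i$. The process $\sum_i\phi(X^i_t)$, $t\ge1$, is bounded above and has bounded diffusion coefficients. Its drift is at least $Q\one_{\{|X|\le R\}}-c$ for some $c=c(R)$. Hence the times at which $|X|\le R$ and $Q>L$ have upper density at most $c/L$.

By irreducibility, $Q\le L$ bounds all the ratios $X^j/X^i$. So for $\eta>0$, the conditions $\eta\le|X|\le R$ and $Q\le L$ confine $X$ to a compact subset of $(0,\infty)^d$. It follows that $\limsup\av{|X|\one_{\{|X|\le R\}}}\le\eta+Rc/L$. Let $\eta\to0$ and $L\to\infty$.
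\end{proof}

\section{Applications}

In Subsections \ref{sub:patch}--\ref{sub:seir}, the threshold is the Lyapunov exponent of a linear system:
\begin{equation}\label{eq:lyap}
\lim_{t\to\infty}t^{-1}\log|\tilde X_t|\qquad\text{almost surely, for every }\tilde X_0\in\RR_+^d\setminus\{0\}.
\end{equation}
In \cite{NS20} it is written as an integral against the unique invariant law of the direction of $\tilde X$ and the environment. That this integral equals \eqref{eq:lyap} is classical; see \cite{ERSS13} for the diffusion, and \cite{BS17} or \cite[Section 3.2]{PS21} for switching systems.

\subsection{SIRS model with switching}

On the set $\{(S,I,R)\in\RR_+^3:S+I+R\le S^*\}$, consider
\begin{align*}
\dot S&=m(S^*-S)+\lambda_kR-\beta_kSG_k(I),\\
\dot I&=\beta_kSG_k(I)-(m+\alpha_k+\delta_k)I,\\
\dot R&=\delta_kI-(m+\lambda_k)R,
\end{align*}
with $k=\xi_t$. Here $m>0$, the other rates are nonnegative, and $G_k$ is $C^2$ with $0\le G_k(I)\le G_k'(0)I$. Put $b_k=\beta_kG_k'(0)$, $c_k=m+\alpha_k+\delta_k$ and $\mathcal R_0=S^*\sum_kp_kb_k/\sum_kp_kc_k$.

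\begin{proposition}[{\cite[Proposition 3.3]{NS20}}]
If $\mathcal R_0=1$, then $\av S\to S^*$ and $\av{I+R}\to0$ almost surely.
\end{proposition}

\begin{proof}
Take $X=I$ and $A^k=b_kS^*-c_k$. The loss is at least $b_k(S^*-S)I\ge b_kI^2$, and $\av A\to0$ by the ergodic theorem for $\xi$. Proposition~\ref{prop:loss} with $g=b_\xi I$ gives $\av g\to0$. Since $S$ is bounded and $\dot S\ge m(S^*-S)-S^*g$, we get $\av{S^*-S}\to0$. Finally, $0\le I+R\le S^*-S$.
\end{proof}

\subsection{Stochastic Rosenzweig--MacArthur model}

Let $h(x)=x/(1+x)$, $K>0$ and $0<\eps^2<2$. For $X_0,Y_0>0$, consider
\[
dX=X\Big(1-\frac XK-\frac Y{1+X}\Big)dt+\eps X\,dB,\qquad \dot Y=Y\,(h(X)-\alpha),
\]
where $B$ is a standard Brownian motion. Let $\hat X$ solve the first equation with $Y=0$ and $\hat X_0=X_0$. This logistic diffusion is positive recurrent. Its stationary law $\nu$ is a Gamma distribution with mean $K\lambda$, where $\lambda=1-\eps^2/2$. So $\av{\varphi(\hat X)}\to\nu\varphi$ almost surely for each $\varphi\in L^1(\nu)$. The invasion rate of the predator is $\nu h-\alpha$.

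\begin{proposition}[{\cite[Proposition 3.4]{NS20}}]
If $\nu h=\alpha$, then $\av Y\to0$ and $\av X\to K\lambda$ almost surely.
\end{proposition}

\begin{proof}
Note that $0<\alpha<1$. The process $Z=\log(\hat X/X)$ satisfies $Z_0=0$ and $\dot Z=Y/(1+X)-(\hat X-X)/K$, so $Z\ge0$. Since $Y/(1+X)=(1-\alpha)Y-\dot Y$,
\begin{equation}\label{eq:balance}
\frac d{dt}(Z+Y)=(1-\alpha)Y-\frac{\hat X-X}K .
\end{equation}

We first check that $Z_t+Y_t=o(t)$. Put $a=2/\alpha$ and $U=a(X+Y)-\log X$; exponentials of such functions serve as Lyapunov functions in \cite{BHT26}. The drift of $U$ is at most $(a+1/K)X-aX^2/K-Y-\lambda$. This is negative outside a compact subset of $(0,\infty)\times[0,\infty)$. The martingale part $M=\eps\int(aX-1)\,dB$ has bracket $O(t)$ because $X\le\hat X$, so $M_t=o(t)$. Integrating from the last visit to the compact set, or from time $0$ if there is none, gives $U_t\le C+2\sup_{s\le t}|M_s|$. Also $\log(\hat X_t/X_0)=t(\lambda-\av{\hat X}/K)+\eps B_t=o(t)$. The claim follows from $0\le Z+Y\le U+\log\hat X$.

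Now let $g=h(\hat X)-h(X)\in[0,\hat X-X]$ and $G_t=\int_0^tg_s\,ds$. Since $\av{h(\hat X)}\to\alpha$, we have $Y_t=e^{o(t)}e^{-G_t}$. By \eqref{eq:balance} and the claim, $J=G+K(Z+Y)$ satisfies
\[
\dot J_t\le KY_t\le e^{o(t)}e^{-J_t}.
\]
Lemma~\ref{lem:ode} gives $\av g\to0$. For every $R$ we have $\hat X-X\le(1+R)^2g+\hat X\one_{\{\hat X>R\}}$. Averaging and letting $R\to\infty$ yields $\av{\hat X-X}\to0$. Hence $\av X\to K\lambda$, and \eqref{eq:balance} gives $\av Y\to0$.
\end{proof}

\subsection{A population spread over patches}\label{sub:patch}

The model of \cite{HNY18} is
\[
dX^i=\Big[X^i\big(a_i-b_i(X^i)\big)+\sum_jD_{ji}X^j\Big]dt+X^i\,dB^i,\qquad 1\le i\le d,
\]
with $\Sigma$ nonsingular. The dispersal matrix $D$ is irreducible, with nonnegative off-diagonal entries and zero row sums. Each $b_i:\RR_+\to\RR_+$ is locally Lipschitz and vanishes only at $0$. There are $\gamma_b,M_b>0$ such that $\sum_ix_i(b_i(x_i)-a_i)\ge\gamma_b|x|$ whenever $|x|\ge M_b$. Let $r$ be the exponent \eqref{eq:lyap} for $A=\Diag(a)+D^T$.

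\begin{proposition}[{\cite[Proposition 3.7]{NS20}}]
If $r=0$, then $\av{|X|}\to0$ almost surely, for every $X_0\in\RR_+^d$.
\end{proposition}

\begin{proof}
Assume $X_0\neq0$ and put $S=|X|$. Corollary~\ref{cor:irr} with $\ell^i=b_i(X^i)$ gives $\av{S\one_{\{S\le R\}}}\to0$ for every $R$. It remains to control large values.

The drift of $S$ is bounded above, and is at most $-\gamma_bS$ when $S\ge M_b$. Its bracket grows at rate at most $\sigma^2S^2$, for a constant $\sigma$. Choose $q\in(1,2]$ with $(q-1)\sigma^2<2\gamma_b$. Then the drift of $S^q$ is at most $C-cS^q$ for some $C,c>0$. With $\zeta_t=S_t/(1+t)$, the process
\[
\zeta_t^q+c\int_0^t\zeta_s^q\,ds+C\int_t^\infty(1+s)^{-q}\,ds
\]
is a nonnegative local supermartingale, hence almost surely bounded. As $q\le2$, this gives $\int_0^\infty\zeta_s^2\,ds<\infty$. By Kronecker's lemma, any continuous local martingale whose bracket grows at rate at most $\sigma^2S^2$ is $o(t)$.

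Take $\psi$ convex and $C^2$, with $\psi=0$ on $[0,M_b]$ and $\psi'=1$ on $[M_b+1,\infty)$. It\^o's formula gives, for a constant $C'$,
\[
0\le\frac{\psi(S_t)}t\le-\gamma_b\av{S\one_{\{S>M_b+1\}}}+C'\av{S\one_{\{S\le M_b+1\}}}+o(1).
\]
The second average tends to $0$, so the first does too.
\end{proof}

\subsection{SIS model with switching}

On $[0,1]^d$, consider the switched Lajmanovich--Yorke system of \cite{BS17},
\[
\dot X^i=(1-X^i)(C^kX)_i-D^k_iX^i,\qquad k=\xi_t .
\]
Each $C^k$ is a nonzero irreducible matrix with nonnegative entries, and $D^k_i>0$. Let $\Lambda$ be the exponent \eqref{eq:lyap} for $A^k=C^k-\Diag(D^k)$.

\begin{theorem}[{\cite[Theorem 3.8, parts 1 and 2]{NS20}}]
If $\Lambda<0$, then $\limsup t^{-1}\log|X_t|\le\Lambda$ almost surely. If $\Lambda=0$, then $\av{|X|}\to0$ almost surely and $X_t\to0$ in probability.
\end{theorem}

The remaining part of that theorem concerns $\Lambda>0$. It is quoted there from \cite{BS17}, and we do not revisit it.

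\begin{proof}
The system has the form \eqref{eq:sys} with $B=0$ and $f^i=\ell^iX^i$, where $\ell^i=(C^\xi X)_i$. The first claim follows from $X\le\tilde X$. The second is Corollary~\ref{cor:irr} with $R=d$.

For the last claim we use the usual argument for attractive systems \cite{Lig85}. The system is cooperative, so its flow preserves order, and we may assume $X_0=(1,\dots,1)$. Since every $p_k$ is positive, we may also start $\xi$ from $p$. Then $X_s\le X_0$, and the environment after time $s$ has the same law as $\xi$. Hence $\EE|X_{s+t}|\le\EE|X_t|$. The nonincreasing function $\EE|X_t|$ has time averages tending to $0$ by bounded convergence, so it tends to $0$.
\end{proof}

\subsection{SEIR model with switching}\label{sub:seir}

On the set $\{(S,E,I)\in\RR_+^3:S+E+I\le S^*\}$, consider
\[
\dot S=\gamma(S^*-S)-\beta_kSI,\qquad
\dot E=\beta_kSI-(\gamma+\delta_k)E,\qquad
\dot I=\delta_kE-(\gamma+\rho_k)I,
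\]
with $k=\xi_t$ and all rates positive. Put $U=E+I$ and assume $U_0>0$. Let $\tilde\Lambda$ be the exponent \eqref{eq:lyap} for the matrices
\[
L^k=\begin{pmatrix}-(\gamma+\delta_k)&\beta_kS^*\\ \delta_k&-(\gamma+\rho_k)\end{pmatrix}.
\]
With $w=I/U$, the process $(S,U,w,\xi)$ extends to a Feller process on a compact space, with $\M_0=\{U=0\}$. We have $\dot U=-HU$, where $H=\gamma-(\beta_kS-\rho_k)w$. On $\M_0$, $S$ tends to $S^*$, and at $S=S^*$ the variable $w$ is the direction of the linear system. So $\Pinv(\M_0)=\{\pi\}$ with $\pi H=-\tilde\Lambda$. The process is called $H$-persistent when $\pi H<0$.

\begin{theorem}[{\cite[Theorem 3.9]{NS20}, with a stronger first part}]
\leavevmode
\begin{enumerate}
\item If $\tilde\Lambda<0$, then $\limsup t^{-1}\log U_t\le\tilde\Lambda$ almost surely.
\item If $\tilde\Lambda=0$, then $\av U\to0$ almost surely.
\item If $\tilde\Lambda>0$, then the process is $H$-persistent and $\Pinv(\M_+)$ is nonempty.
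\end{enumerate}
\end{theorem}

\begin{proof}
Only the equation for $E$ carries a loss, so we spread it over both coordinates. Let $X=T(E,I)=(E,I+\theta E)$. Choose $\theta\in(0,1]$ so small that every $A^k=TL^kT^{-1}$ still has positive off-diagonal entries. Then $\dot X=A_tX-f$, where
\[
f=\beta_\xi(S^*-S)I\,(1,\theta)\ge\theta\beta_\xi I\,X,
\]
because $S^*-S\ge E+I\ge\max(X^1,X^2)$. The change of variables preserves the exponent. Proposition~\ref{prop:loss} with $g=\theta\beta_\xi I$ gives the first claim, and gives $\av I\to0$ when $\tilde\Lambda=0$. Averaging the equation for $I$ then yields $\av E\to0$.

If $\tilde\Lambda>0$, then $H$-persistence holds by definition. If $\Pinv(\M_+)$ were empty, the proof of Theorem~\ref{thm:main}(ii) would give $t^{-1}\log(U_t/U_0)=-\Pi_tH\to\tilde\Lambda$. This is impossible, since $U\le S^*$.
\end{proof}

\section{Conclusion}

The criterion of Nguyen and Strickler needs only a weak law of large numbers under the stationary measure. Their five critical-case results need no invariant measure off the extinction set. In each model the accumulated loss damps the population that generates it, and Lemma~\ref{lem:ode} forces that loss to grow sublinearly.

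In the critical epidemic and patch models, the proofs of extinction in time average use the threshold only through the bound $|\tilde X_t|\le e^{o(t)}$. They therefore apply whenever this bound holds, including for singular $\Sigma$ and for switching signals that are not Markov. Like those of \cite{NS20}, these proofs do not decide whether a critical population tends to zero almost surely.

\end{document}
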